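\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal C}
\newcommand{\Haus}{\mathcal H}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of the near-quadratic bound]
{A short proof of the near-quadratic bound\\ for critical sets of harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a nonconstant harmonic function $u$ on the unit ball of $\R^n$, $n\ge3$, whose gradient has doubling index $N$. Shen and Zhuge proved that the critical set of $u$ in $B_{1/2}$, counted with multiplicity, has $(n-2)$-dimensional measure at most
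$$C_nN^2\log^2(N+2).$$
We give a short proof by writing down a subharmonic minorant of $\log|\nabla u|$. The proof uses nothing about the structure of the critical set.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\ge3$ and $u$ is a real nonconstant harmonic function on the unit ball $B_1\subset\R^n$. We estimate the size of
\begin{equation*}
 \C=\{x\in B_1:\nabla u(x)=0\}
\end{equation*}
in terms of the doubling index
\begin{equation*}
 N=\log\frac{\sup_{B_1}|\nabla u|}{\sup_{B_{1/2}}|\nabla u|}.
\end{equation*}
Write $m(x)$ for the order to which $u-u(x)$ vanishes at $x$, so that $\C=\{m\ge2\}$. The letters $c$ and $C$ stand for positive constants depending only on $n$.

There is nothing to estimate unless $N$ is finite and $\C$ meets $B_{1/2}$. We assume both, and scale $u$ so that $\sup_{B_1}|\nabla u|=1$. For each unit vector $\theta$, the harmonic function $1-\theta\cdot\nabla u$ is then nonnegative and equals $1$ somewhere in $B_{1/2}$. Harnack's inequality gives $|\nabla u|\le1-c$ on $B_{1/2}$, and hence
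\begin{equation}\label{eq:Nlower}
 N\ge c.
\end{equation}

Our purpose is to give a simpler proof of the following result \cite[Theorem~1.1]{SZ}.

\begin{theorem}[Shen--Zhuge]\label{thm:main}
With $u$ as above,
\begin{equation}\label{eq:main}
 \Haus^{n-2}(\C\cap B_{1/2})\le\int_{\C\cap B_{1/2}}(m-1)\,d\Haus^{n-2}\le CN^2\log^2(N+2).
\end{equation}
\end{theorem}

We deduce it from the next statement, in which the critical set does not appear.

\begin{theorem}\label{thm:minorant}
With $u$ as above, there is a subharmonic function $h$ on $B_{3/4}$ such that
\begin{equation}\label{eq:minorant}
 h\le\log|\nabla u|\qquad\text{and}\qquad\int_{B_{3/4}}|h|\,dx\le CN^2\log^2(N+2).
\end{equation}
\end{theorem}

In the plane, the number of critical points is at most linear in $N$; see \cite{Han07}. In higher dimensions Lin \cite{Lin} conjectured a quadratic bound for the singular set. The version for critical sets, stated in \cite{LM18}, reads
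\begin{equation}\label{eq:Lin}
 \Haus^{n-2}(\C\cap B_{1/2})\le CN^2.
\end{equation}

Hardt and Simon \cite{HS89} had proved such a bound for harmonic polynomials, with the degree in place of $N$. For general solutions, local finiteness of the measure was shown in \cite{HHHN}. Naber and Valtorta \cite{NV17} gave a bound exponential in the square of the frequency, and Foster \cite{Fos25} gave a quasipolynomial one. Shortly after \cite{SZ}, Foster, Greilhuber, Jiang and Wang \cite{FGJW} proved \eqref{eq:Lin}, even with the weight $(m-1)^2$. They also report unpublished bounds by Foster, Greilhuber, Malinnikova and Nazarov, and by Wang and Zhu. The theorem of \cite{FGJW} is stronger than Theorem~\ref{thm:main}, and we do not recover it. The shorter of their two arguments, which gives the weight $m-1$, requires a pointwise inequality for the half-Laplacian, a bilinear estimate for that operator, a stability inequality between two matrix norms, and a blow-up along the smooth strata of $\C$. None of these is used below.

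We now describe the proof and what it owes to \cite{SZ}. Section~\ref{sec:pointwise} introduces a truncation $v$ of $\log|\nabla u|$ and bounds $\Delta v$ from below using the traces of $(\nabla^2u)^2$ and $(\nabla^2u)^3$. Section~\ref{sec:sublevel} proves a known volume bound for the sets where $|\nabla u|$ is small. Section~\ref{sec:poly} integrates the two traces over these sets, and Section~\ref{sec:measure} proves both theorems. The method of Section~\ref{sec:poly} is due to Shen and Zhuge \cite[Lemma~4.4 and Corollary~4.5]{SZ}, who trace it in part to \cite{HS89}: approximate by polynomials, apply B\'ezout's inequality on slices, and sum with H\"older's inequality.

Two changes remove the longest parts of their proof. First, $v$ is constant wherever $|\nabla u|$ is not tiny. In that region \cite{SZ} needs the map $\nabla u/|\nabla u|$, a min--max comparison of singular values, and a separate approximation and counting argument. Here the region contributes nothing to $\Delta v$, and the cost of truncating is covered by the same lemma that treats small gradients. Second, we look only for a minorant. Shen and Zhuge compute the singular part of $\Delta\log|\nabla u|$ exactly, using estimates at all small scales together with the rectifiability and local finiteness of $\C$. We neither need nor reprove that identity. Our function $h$ equals $-\infty$ on $\C$, so its sub-mean value property is automatic there.

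The truncation has a simple meaning in two variables, where $F=\partial_1u-i\partial_2u$ is holomorphic. There $v$ is, up to a constant, the pullback by $F$ of the logarithmic potential of a unit mass at $0$ minus a unit mass spread evenly over a small disk. Thus $\Delta v$ compares the number of zeros of $F$ with the mean number of times $F$ covers the disk, as in classical value distribution theory \cite{Nev}. In higher dimensions the comparison has an error, which the cubic trace controls.

\textbf{AI Use Statement.}
This note was written by an AI system.

\section{Pointwise trace bounds}\label{sec:pointwise}

Put $g=|\nabla u|$, $A=\nabla^2u$, $B=B_{3/4}$, and
\begin{equation*}
 E_t=\{x\in B:g(x)\le e^{-t}\},\qquad t\ge0.
\end{equation*}
Differentiating $g^2$ and using $\Delta\nabla u=0$, we have
\begin{equation}\label{eq:gsquared}
 \nabla(g^2)=2A\nabla u\qquad\text{and}\qquad\Delta(g^2)=2\tr A^2.
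\end{equation}

\begin{lemma}\label{lem:trace}
Wherever $g>0$,
\begin{equation}\label{eq:trace}
 \Delta\log g\ge-g^{-2}\,|\tr A^3|^{2/3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $A$, with $|\lambda_1|$ the largest. By \eqref{eq:gsquared},
\begin{equation*}
 g^2\Delta\log g=\tr A^2-2g^{-2}|A\nabla u|^2\ge\sum_{i\ge2}\lambda_i^2-\lambda_1^2.
\end{equation*}
On the other hand, $|\lambda_1|^3\le|\tr A^3|+\sum_{i\ge2}|\lambda_i|^3$. Since $s\mapsto s^{2/3}$ is subadditive, it follows that $\lambda_1^2\le|\tr A^3|^{2/3}+\sum_{i\ge2}\lambda_i^2$.
\end{proof}

Let $T\ge1$ be an integer, to be chosen in Corollary~\ref{cor:f}, and let $\delta=e^{-T}$. Define
\begin{equation}\label{eq:v}
 v=\log\gamma-\frac{\gamma^2}{2\delta^2},\qquad\text{where }\gamma=\min(g,\delta).
\end{equation}
Define also
\begin{equation}\label{eq:f}
 f=\frac{\tr A^2}{\delta^2}+\frac{|\tr A^3|^{2/3}}{g^2}\quad\text{on }E_T\setminus\C,
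 \qquad f=0\quad\text{elsewhere in }\R^n.
\end{equation}

\begin{lemma}\label{lem:v}
We have $\Delta v\ge-f$ in the sense of distributions on the open set $B\setminus\C$.
\end{lemma}

\begin{proof}
The derivative of $\log s-s^2/(2\delta^2)$ vanishes at $s=\delta$. So $v$ is $C^1$ on $B\setminus\C$, and
\begin{equation*}
 \nabla v=(g^{-2}-\delta^{-2})_+\,A\nabla u.
\end{equation*}
This field is locally Lipschitz, so its divergence may be computed pointwise almost everywhere. On $\{g\ge\delta\}$ the field vanishes, and its divergence is zero almost everywhere. On $\{0<g<\delta\}$ its divergence is $\Delta\log g-\delta^{-2}\tr A^2$, which is at least $-f$ by \eqref{eq:trace}.
\end{proof}

\section{Sublevel set estimates}\label{sec:sublevel}

As in \cite{DF88,Lin}, we complexify. Let $\rho=1/32$. If $z\in\mathbb C^n$ satisfies $\dist(z,B)<\rho$ and $\eta\in\partial B_{7/8}$, then $\sum_i(z_i-\eta_i)^2$ has real part at least $(1/8-\rho)^2-\rho^2>0$. The Poisson integral over $\partial B_{7/8}$ therefore extends $\nabla u$ holomorphically, with
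\begin{equation}\label{eq:holo}
 |\nabla u(z)|\le C_0\qquad\text{for }z\in\mathbb C^n,\ \dist(z,B)<\rho.
\end{equation}
Here $|\cdot|$ is the Hermitian norm and $C_0\ge1$ depends only on $n$.

The next lemma is a known Remez-type inequality; see \cite{NSV,LM18} and \cite[Lemma~3.1]{SZ}. For completeness we prove it by the classical two-constants argument \cite{Nev}.

\begin{lemma}\label{lem:sublevel}
For all $t\ge0$, we have $|E_t|\le Ce^{-ct/N}$.
\end{lemma}

\begin{proof}
Choose $a\in\overline{B_{1/2}}$ with $g(a)=e^{-N}$. Given $b\in\partial B$, consider the compact set
\begin{equation*}
 K=\{s\in[0,1]:g(a+s(b-a))\le e^{-t}\}.
\end{equation*}
By polar coordinates centered at $a$, it is enough to show that $|K|\le Ce^{-ct/N}$. We may assume $|K|>0$.

Let $D=\{\zeta\in\mathbb C:\dist(\zeta,[0,1])<\rho/2\}$. By \eqref{eq:holo}, the function
\begin{equation*}
 U(\zeta)=\log\frac{C_0}{|\nabla u(a+\zeta(b-a))|}
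\end{equation*}
is nonnegative and superharmonic on $D$. It satisfies $U\ge t$ on $K$, and $U(0)\le CN$ by \eqref{eq:Nlower}. For $s\in[0,1]$, the Green function of $D$ obeys $G_D(0,s)\ge c$ and $G_D(\zeta,s)\le\log(2/|\zeta-s|)$. Hence the potential
\begin{equation*}
 V(\zeta)=\frac1{|K|}\int_KG_D(\zeta,s)\,ds
\end{equation*}
satisfies
\begin{equation*}
 V(0)\ge c\qquad\text{and}\qquad
 V\le\frac1{|K|}\int_{-|K|/2}^{|K|/2}\log\frac2{|s|}\,ds=\log\frac{4e}{|K|}=:L.
\end{equation*}
In particular $U\ge tV/L$ on $K$. Since $V$ is harmonic in $D\setminus K$ and tends to zero at $\partial D$, the minimum principle gives $U\ge tV/L$ on all of $D$. At $\zeta=0$ this says $L\ge ct/N$, which is the required bound on $|K|$.
\end{proof}

\section{Polynomial approximation and trace integrability}\label{sec:poly}

Let $Q:\R^j\to\R^j$ be a polynomial map of degree at most $d$. B\'ezout's inequality \cite[Section~11.5]{BCR} says that for each $\xi\in\R^j$, the number $\nu(\xi)$ of solutions of $Q(y)=\xi$ with $\det\nabla Q(y)\ne0$ is at most $d^j$. By the area formula \cite[Theorem~2.71]{AFP},
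\begin{equation}\label{eq:bezout}
 \int_{\{|Q|\le r\}}|\det\nabla Q|\,dy=\int_{\{|\xi|\le r\}}\nu(\xi)\,d\xi\le\omega_j\,r^jd^j,
\end{equation}
where $\omega_j$ is the volume of the unit ball of $\R^j$.

\begin{lemma}\label{lem:integral}
For $j\in\{2,3\}$ and $t\ge1$,
\begin{equation}\label{eq:integral}
 \int_{E_t}|\tr A^j|\,dx\le Ct^je^{-jt}.
\end{equation}
\end{lemma}

\begin{proof}
Let $S_j$ be the sum of the principal $j\times j$ minors of $A$. Because $\tr A=0$, Newton's identities give $\tr A^2=-2S_2$ and $\tr A^3=3S_3$. So we need only bound the integral of the absolute value of one such minor. After relabeling coordinates, this minor is $\det\nabla_y^2u$, where $x=(y,x')\in\R^j\times\R^{n-j}$. By a finite covering, we may also restrict the integral to $E_t\cap B'$, where $B'$ is a ball of radius $\rho/4$ centered in $B$.

Let $P$ be the Taylor polynomial of degree $d$ of the map $\nabla_yu:B'\to\R^j$ at the center of $B'$. By \eqref{eq:holo} and Cauchy's estimates,
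\begin{equation*}
 \|\nabla_yu\|_{C^1(B')}\le C\qquad\text{and}\qquad\|P-\nabla_yu\|_{C^1(B')}\le C2^{-d}.
\end{equation*}
Choose $d\le Ct$ so that the last quantity is at most $e^{-jt}$. On $E_t\cap B'$ we then have
\begin{equation*}
 |P|\le2e^{-t}\qquad\text{and}\qquad|\det\nabla_y^2u|\le|\det\nabla_yP|+Ce^{-jt}.
\end{equation*}
Now apply \eqref{eq:bezout} to $Q=P(\cdot,x')$ with $r=2e^{-t}$, and integrate over $|x'|<1$. (When $n=j$, there is no variable $x'$.)
\end{proof}

\begin{corollary}\label{cor:f}
There is a positive integer $T\le CN\log(N+2)$ for which
\begin{equation}\label{eq:fmass}
 \int_{\R^n}f\,dx\le CN^2\log^2(N+2).
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{eq:integral} with $j=2$, the first term in \eqref{eq:f} has integral at most $CT^2$. For the second term, split $E_T\setminus\C$ into the sets $E_t\setminus E_{t+1}$, $t=T,T+1,\dots$. H\"older's inequality, \eqref{eq:integral} with $j=3$, and Lemma~\ref{lem:sublevel} give
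\begin{equation*}
 \int_{E_t\setminus E_{t+1}}\frac{|\tr A^3|^{2/3}}{g^2}\,dx
 \le e^{2t+2}\Big(\int_{E_t}|\tr A^3|\,dx\Big)^{2/3}|E_t|^{1/3}
 \le Ct^2e^{-2c_1t/N},
\end{equation*}
with $c_1=c_1(n)>0$. Consequently
\begin{equation*}
 \int_{\R^n}f\,dx\le CT^2+Ce^{-c_1T/N}\sum_{t\ge1}t^2e^{-c_1t/N}\le CT^2+CN^3e^{-c_1T/N}.
\end{equation*}
Take $T=\lceil c_1^{-1}N\log(N+2)\rceil$ and recall \eqref{eq:Nlower}.
\end{proof}

\section{The subharmonic minorant and the measure estimate}\label{sec:measure}

We first construct $h$, and then obtain Theorem~\ref{thm:main} by measuring its logarithmic poles.

\begin{proof}[Proof of Theorem~\ref{thm:minorant}]
Fix $T$ as in Corollary~\ref{cor:f}. Let $\Gamma(x)=|x|^{2-n}/(n(n-2)\omega_n)$ be the fundamental solution of $-\Delta$, and set
\begin{equation*}
 h=v-\Gamma*f\quad\text{on }B\setminus\C,\qquad h=-\infty\quad\text{on }B\cap\C.
\end{equation*}
Since $f\ge0$, we have $h\le v\le\log g$.

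The function $f$ is integrable, and it is locally bounded on $B\setminus\C$. Thus $h$ is continuous on $B\setminus\C$. It is subharmonic there, because $\Delta h=\Delta v+f\ge0$ by Lemma~\ref{lem:v}. At a point of $B\cap\C$, upper semicontinuity follows from $h\le\log g$, and the sub-mean value inequality is trivial. So $h$ is subharmonic on $B$.

Finally, Lemma~\ref{lem:sublevel} gives $|B\cap\C|=0$ and $\int_B|\log g|\,dx=\int_0^\infty|E_t|\,dt\le CN$. Since $|v|\le|\log g|+T+1$ and $\Gamma$ is integrable on $B_2$, we get
\begin{equation*}
 \int_B|h|\,dx\le C(N+T)+C\int_{\R^n}f\,dx\le CN^2\log^2(N+2).\qedhere
\end{equation*}
\end{proof}

The last step is the argument familiar from the theory of Lelong numbers. It rests on two textbook facts. The first is Jensen's formula \cite[Chapter~3]{HK}. If $h\not\equiv-\infty$ is subharmonic on $B$, then $\mu=\Delta h$ is a nonnegative Radon measure, and the means $M(r)$ of $h$ over the spheres $\partial B_r(p)$ are finite and satisfy
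\begin{equation}\label{eq:jensen}
 M(R)-M(r)=\int_r^R\frac{\mu(B_s(p))}{n\omega_n\,s^{n-2}}\,\frac{ds}s,
 \qquad0<r<R<\dist(p,\partial B).
\end{equation}
The second is a consequence of the Vitali covering theorem \cite[Theorem~2.56]{AFP}. For any nonnegative Radon measure $\mu$ on $B$, any Borel set $Z\subset B$ and any $\tau>0$,
\begin{equation}\label{eq:density}
 \limsup_{s\to0}\frac{\mu(B_s(p))}{\omega_{n-2}\,s^{n-2}}\ge\tau\ \text{ for all }p\in Z
 \qquad\Longrightarrow\qquad\tau\,\Haus^{n-2}(Z)\le\mu(Z).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $h$ be given by Theorem~\ref{thm:minorant}, and let $\mu=\Delta h$. The Borel sets $Z_k=\{p\in B_{1/2}:m(p)=k+1\}$, $k\ge1$, partition $\C\cap B_{1/2}$. Near a point $p\in Z_k$ we have $g(x)=O(|x-p|^k)$. As $h\le\log g$, it follows that $M(r)\le k\log r+O(1)$ as $r\to0$. By \eqref{eq:jensen}, this is possible only if
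\begin{equation*}
 \limsup_{s\to0}\frac{\mu(B_s(p))}{n\omega_n\,s^{n-2}}\ge k.
\end{equation*}
Since $n\omega_n=2\pi\omega_{n-2}$, \eqref{eq:density} gives $2\pi k\,\Haus^{n-2}(Z_k)\le\mu(Z_k)$.

Fix a nonnegative $\chi\in C_0^\infty(B)$ that equals $1$ on $B_{1/2}$. Summing over $k$ and using \eqref{eq:minorant}, we conclude that
\begin{equation*}
 2\pi\int_{\C\cap B_{1/2}}(m-1)\,d\Haus^{n-2}\le\int_B\chi\,d\mu=\int_Bh\,\Delta\chi\,dx\le CN^2\log^2(N+2).
\end{equation*}
The first inequality in \eqref{eq:main} holds because $m\ge2$ on $\C$.
\end{proof}

\end{document}
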